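\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Ques}[Theo]{Question}
\DeclareMathOperator{\dist}{dist}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Bohr's majorant function]{The Bombieri--Bourgain problem for\\ Bohr's majorant function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(r)$ be the supremum of $\sum |a_n|r^n$ over all power series $\sum a_nz^n$ bounded by $1$ on the unit disc. Bombieri and Bourgain proved that the difference $(1-r^2)^{-1/2}-m(r)$ is positive for $r>1/\sqrt2$ and grows at most like $(\log\frac1{1-r})^{3/2+\varepsilon}$ as $r\to1$. It remained open whether it tends to zero, or is even bounded. We prove that it is $O(\sqrt{1-r}\,\log^2\frac{2}{1-r})$, and that it is not $o((1-r)^{3/2})$. The nearly extremal functions come from the Carath\'eodory--Fej\'er extension of F.~Wiener's inequality, combined with the Borsuk--Ulam theorem.
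\end{abstract}

\maketitle

\section{Introduction}

A bounded holomorphic function $f$ on the unit disc $\D$ satisfies
\[
\sum_{n\ge0}|\widehat f(n)|\,r^n\le \|f\|_\infty,\qquad 0\le r\le \tfrac13 ,
\]
and the range of $r$ cannot be enlarged. This is Bohr's theorem \cite{Bohr}, in the sharp form due to M.~Riesz, I.~Schur and F.~Wiener. The present article is about the factor that is lost for larger $r$. We identify $H^\infty$ with a subspace of $L^\infty=L^\infty(\T)$, and all integrals and norms on the torus $\T$ refer to normalized Lebesgue measure.

\begin{Defi}
The majorant function of a class $\mathcal F\subset L^\infty$ is
\[
m(\mathcal F,r)=\sup\Big\{\sum_{n\ge0}|\widehat f(n)|\,r^n\colon f\in\mathcal F,\ \|f\|_\infty\le1\Big\},\qquad 0<r<1.
\]
We abbreviate $m(r)=m(H^\infty,r)$, and define the defect
\[
\Delta(r)=\frac1{\sqrt{1-r^2}}-m(r).
\]
\end{Defi}

The Cauchy--Schwarz inequality gives
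\begin{equation}\label{CS}
m(r)\le m(L^\infty,r)\le\frac1{\sqrt{1-r^2}},
\end{equation}
so the defect is nonnegative. In 1962 Bombieri \cite{Bombieri} found the formula
\begin{equation}\label{Bomb}
m(r)=\frac{3-\sqrt{8(1-r^2)}}{r},\qquad \frac13\le r\le\frac1{\sqrt2},
\end{equation}
which shows that $\Delta(1/\sqrt2)=0$. No formula is known beyond this point. The basic result there is due to Bombieri and Bourgain \cite{BB}, who proved that for every $\varepsilon>0$
\begin{equation}\label{BBbound}
0<\Delta(r)\le C_\varepsilon\Big(\log\frac1{1-r}\Big)^{\frac32+\varepsilon},\qquad \frac1{\sqrt2}<r<1 .
\end{equation}
Their upper bound rests on exponential sums, in the spirit of Kahane's ultraflat polynomials \cite{Kahane}. To our knowledge it has not been improved; see the survey \cite{Survey}, and \cite{Brevig,Khasyanov} for recent work on majorant functions. It leaves open whether $\Delta(r)$ tends to infinity, stays bounded, or tends to zero. Kayumov and Ponnusamy \cite{KP} observed that the analogous defect tends to zero if the coefficients are raised to a power $1<p<2$, and that this was not known for $p=1$.

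Our purpose is to settle this question. We prove (Theorem \ref{Theo:main}) that
\begin{equation}\label{mainbound}
m(r)=\frac1{\sqrt{1-r^2}}-O\Big(\sqrt{1-r}\,\log^2\frac2{1-r}\Big).
\end{equation}
In particular $\Delta(r)\to0$ as $r\to1$.

Our argument resembles the scheme by which Defant, Masty{\l}o and P\'erez \cite{DMP} compute the Bohr radius of the Boolean cube: describe the admissible coefficients by an inequality of F.~Wiener's type, and look for extremals among the functions of constant modulus for which it is an equality. On the disc, Wiener's inequality
\begin{equation}\label{Wiener}
|\widehat f(1)|\le1-|\widehat f(0)|^2,\qquad \|f\|_\infty\le 1,
\end{equation}
describes the first two coefficients. Equality holds for the automorphisms of $\D$, and these are the extremals in \eqref{Bomb}. We work with about $1/(1-r^2)$ coefficients. The cases of equality are then the Blaschke products of at most that degree. We cannot name a good one, but they are parametrized by a sphere, and the Borsuk--Ulam theorem selects one for us. This way of using Blaschke products goes back to the work of Fisher and Micchelli \cite{FM} on $n$-widths. We also borrow a device from Newman's rational approximation of $|x|$ \cite{Newman64}.

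Three classes will be considered. Section \ref{sec:L} deals with $L^\infty$ and contains the core of the argument. We show in Theorem \ref{Theo:L} that
\[
m(L^\infty,r)^2=\frac1{1-r^2}-O\Big(\log^2\frac2{1-r}\Big).
\]
In Section \ref{sec:H} we pass to $H^\infty$ and obtain \eqref{mainbound}. There we also prove that
\[
\Delta(r)\ge c\,(1-r)^{3/2}\dist\Big(\frac1{1-r^2},\Z\Big)^2 .
\]
So the best exponent of $1-r$ in \eqref{mainbound} lies between $1/2$ and $3/2$; we do not determine it. Section \ref{sec:k} treats $z^kH^\infty$, whose Bohr radius we find up to an error $O(k^{-2}\log^3k)$.

Throughout we write $e(x)=e^{2\pi ix}$ and
\begin{equation}\label{QL}
Q=Q(r)=\frac1{1-r^2},\qquad L=L(r)=\Big\lceil 2\log_2\frac2{1-r}\Big\rceil .
\end{equation}

\section{Case 1: All bounded functions on the torus}\label{sec:L}

\begin{Theo}\label{Theo:L}
For every $0<r<1$
\[
Q-L^2-4\le m(L^\infty,r)^2\le Q .
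\]
\end{Theo}

It is useful to state this in dual form. Let $\mathcal U_r$ be the set of functions
\[
h(z)=Q^{-1/2}\sum_{n\ge0}\varepsilon_nr^nz^n,\qquad |\varepsilon_n|=1 .
\]
They are holomorphic for $|z|<1/r$ and satisfy $\|h\|_2=1$. Interchanging the suprema over $f$ and over $(\varepsilon_n)$ gives
\begin{equation}\label{dual}
m(L^\infty,r)=\sqrt Q\,\sup_{h\in\mathcal U_r}\|h\|_1 .
\end{equation}
Thus the theorem provides series with about $Q$ significant terms for which $\|h\|_1/\|h\|_2=1-O(L^2/Q)$. For comparison, Newman's estimate \cite{Newman65} for the Gauss polynomials of length $n$ gives the ratio $1-O(n^{-1/2})$. An error of that size would only show that the defect is bounded.

The proof needs one proposition and two lemmas.

\subsection*{Blaschke products and antipodal points}

Let $\mathcal B_d$ be the set of finite Blaschke products of degree at most $d$, unimodular constants included. For such a product $B$, Parseval's identity and the argument principle give
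\begin{equation}\label{degree}
\sum_{n\ge0}|\widehat B(n)|^2=1,\qquad
\sum_{n\ge0}n|\widehat B(n)|^2=\int_\T \frac{zB'}{B}=\deg B .
\end{equation}
The mean of $\log\big|\frac{z-a}{1-\bar az}\big|$ over $|z|=r$ equals $\log\max(r,|a|)$ for $a\in\D$. Hence
\begin{equation}\label{Jensen}
\int_0^1\log|B(re(x))|\,dx\ge(\deg B)\log r,\qquad 0<r<1 .
\end{equation}

We use the following classical result \cite{CF}; see also \cite[Chapter IV]{Garnett}.

\begin{Theo}[Carath\'eodory--Fej\'er]
Let $c=(c_0,\dots,c_d)\in\C^{d+1}$. Among all $f\in H^\infty$ with $\widehat f(n)=c_n$ for $0\le n\le d$ there is exactly one of least norm. This function, denoted by $E_d(c)$, has the form $\lambda B$ with $\lambda\ge0$ and $B\in\mathcal B_d$.
\end{Theo}

The map $c\mapsto\|E_d(c)\|_\infty$ is a quotient norm on $\C^{d+1}$, and for $d=1$ its unit ball is given by \eqref{Wiener}. Uniqueness shows that $E_d(-c)=-E_d(c)$. Moreover, $E_d$ is continuous with respect to locally uniform convergence on $\D$. Indeed, if $c^{(j)}\to c$, then $\|E_d(c^{(j)})\|_\infty\to\|E_d(c)\|_\infty$, so the functions $E_d(c^{(j)})$ form a normal family. Each of their limit points has initial coefficients $c$ and norm at most $\|E_d(c)\|_\infty$, and therefore equals $E_d(c)$.

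For $d=0$ the next statement is Carleman's inequality \cite{Carleman}. It says that $d$ free zeros improve that inequality by the factor $d+1$.

\begin{Prop}\label{Prop:key}
Let $0\le d<T$ be integers, $z_1,\dots,z_T\in\D$ and $w_1,\dots,w_T\in\C$. Then there is $B\in\mathcal B_d$ such that the numbers $b_k=w_kB(z_k)$ satisfy
\[
\Big\|\sum_{k=1}^Tb_kz^k\Big\|_1^2\ge(d+1)\sum_{k=1}^T\frac{|b_k|^2}{k}.
\]
\end{Prop}

\begin{proof}
Put $d'=T-1-d$. For $(c,c')\in\C^{d+1}\times\C^{d'+1}=\C^{T+1}$ let $f=E_d(c)$ and $g=E_{d'}(c')$, and define
\[
\Phi(c,c')=\Big(w_kf(z_k)-k\,\overline{\widehat g(T-k)}\Big)_{k=1}^T\in\C^T .
\]
The map $\Phi$ is odd and continuous. By the Borsuk--Ulam theorem it vanishes at some point of the unit sphere of $\C^{T+1}$. At this point write $f=\lambda B$ and $g=\lambda'A$, where $B\in\mathcal B_d$, $A\in\mathcal B_{d'}$, and $\lambda,\lambda'\ge0$ are not both zero.

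The function $u=z^T\overline A$ is unimodular on $\T$, and $\widehat u(k)=\overline{\widehat A(T-k)}$. Therefore
\begin{equation}\label{match}
\lambda b_k=\lambda'k\,\widehat u(k),\qquad 1\le k\le T .
\end{equation}
By \eqref{degree},
\[
S:=\sum_{k=1}^Tk|\widehat u(k)|^2\ge\sum_{n\ge0}(T-n)|\widehat A(n)|^2=T-\deg A\ge d+1 .
\]
In particular $S>0$, so $\lambda=0$ would force $\lambda'=0$ in \eqref{match}. Hence $\lambda>0$ and $b_k=\kappa k\widehat u(k)$ with $\kappa=\lambda'/\lambda$. Integrating against $\overline u$ we get
\[
\Big\|\sum_{k=1}^Tb_kz^k\Big\|_1\ge\Big|\sum_{k=1}^Tb_k\overline{\widehat u(k)}\Big|=\kappa S,
\qquad\text{while}\qquad \sum_{k=1}^T\frac{|b_k|^2}k=\kappa^2S .
\]
Since $(\kappa S)^2\ge(d+1)\kappa^2S$, the result follows.
\end{proof}

\subsection*{Fourier coefficients of non-integer order}

We shall apply Proposition \ref{Prop:key} to many equally spaced points on the circle $|z|=r$. This leads to the integrals
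\begin{equation}\label{Fdef}
F_s(t)=\int_0^1f(se(x))\,e(-xt)\,dx,\qquad 0<s\le1,\ t\in\R .
\end{equation}
For integers $t$ we have $F_r(t)=r^tF_1(t)$ if $t\ge0$, and $F_r(t)=0$ if $t<0$. Both relations remain nearly true for real $t$ when $f$ is small on the radius $[0,1]$.

\begin{Lemm}\label{Lemm:slit}
Let $f$ be holomorphic in a neighbourhood of $\overline\D$ with $\|f\|_\infty\le1$, and let $0<r<1$. Then
\[
\int_\R|F_r(t)|\,dt\le m(L^\infty,r)+\frac1\pi\int_0^1\frac{|f(s)|}{s\,|\log(s/r)|}\,ds .
\]
\end{Lemm}

\begin{proof}
We have $s\,\partial_s[f(se(x))]=\frac1{2\pi i}\partial_x[f(se(x))]$. Integration by parts in \eqref{Fdef} therefore yields
\[
\frac{\partial}{\partial s}\big(s^{-t}F_s(t)\big)=\frac{e(-t)-1}{2\pi i}\,f(s)\,s^{-t-1}.
\]
For $t>0$ we integrate this identity over $[r,1]$. For $t<0$ we integrate it over $(0,r]$, using that $s^{-t}F_s(t)\to0$ as $s\to0$. We obtain
\begin{align*}
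|F_r(t)|&\le r^t|F_1(t)|+\frac1\pi\int_r^1|f(s)|\Big(\frac rs\Big)^t\,\frac{ds}s,&&t>0,\\
|F_r(t)|&\le \frac1\pi\int_0^r|f(s)|\Big(\frac rs\Big)^t\,\frac{ds}s,&&t<0 .
\end{align*}
By Tonelli's theorem,
\[
\int_\R|F_r(t)|\,dt\le\int_0^\infty r^t|F_1(t)|\,dt+\frac1\pi\int_0^1\frac{|f(s)|}{s\,|\log(s/r)|}\,ds .
\]
For fixed $\theta\in[0,1)$, the number $F_1(n+\theta)$ is the $n$th Fourier coefficient of the function $e(x)\mapsto f(e(x))e(-\theta x)$, $0\le x<1$, which lies in the unit ball of $L^\infty$. Consequently
\[
\int_0^\infty r^t|F_1(t)|\,dt=\int_0^1r^\theta\sum_{n\ge0}r^n|F_1(n+\theta)|\,d\theta\le m(L^\infty,r).\qedhere
\]
\end{proof}

Few zeros are needed to make the error term negligible. As in \cite{Newman64}, we let them approach the endpoint geometrically.

\begin{Lemm}\label{Lemm:J}
For every $0<r<1$ there is a Blaschke product $J$ of degree $L^2+2$ such that $J(r)=0$ and
\[
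\int_0^1\frac{|J(s)|}{s\,|\log(s/r)|}\,ds\le\frac1{2Q}.
\]
\end{Lemm}

\begin{proof}
Put $a_j=1-2^{-j}$ and
\[
J_0(z)=\prod_{j=0}^{L-1}\Big(\frac{z-a_j}{1-a_jz}\Big)^L,\qquad J(z)=z\,\frac{z-r}{1-rz}\,J_0(z).
\]
If $a_j\le s\le a_{j+1}$, then $0\le s-a_j\le2^{-j-1}$ and $1-a_js\ge2^{-j}$. Hence $|J_0|\le2^{-L}$ on $[0,1-2^{-L}]$, and so $\int_0^1|J_0(s)|\,ds\le2^{1-L}$. For $0<s<1$ we have $|\log(s/r)|\ge|s-r|$ and $1-rs\ge1-r$. By \eqref{QL}, the integral in the statement is thus at most
\[
\frac{2^{1-L}}{1-r}\le\frac{1-r}2\le\frac1{2Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:L}]
The upper estimate is \eqref{CS}. For the lower one, write $\mu=m(L^\infty,r)$, define $N>0$ by $r^2=e^{-1/N}$, and put $d=\lfloor N\rfloor$. Let $J$ be as in Lemma \ref{Lemm:J} and fix an integer $T>d$. Apply Proposition \ref{Prop:key} with $z_k=re(k/T)$ and $w_k=J(z_k)$, and let $B\in\mathcal B_d$ be the resulting product. Set $f=JB$ and
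\[
\varphi(x)=f(re(x))\ \text{ for }0\le x\le1,\qquad \varphi(x)=0\ \text{ for all other }x\in\R .
\]
Then
\begin{equation}\label{start}
\Big\|\sum_{k=1}^T\varphi(k/T)z^k\Big\|_1^2\ge(d+1)\sum_{k=1}^T\frac{|\varphi(k/T)|^2}{k}.
\end{equation}
We bound both sides by quantities that do not depend on $B$.

\smallskip
\emph{The left-hand side.} The Fourier transform of $\varphi$ is the function $F_r$ from \eqref{Fdef}. Since $|f|\le|J|$ on $\D$, Lemmas \ref{Lemm:slit} and \ref{Lemm:J} give
\[
\int_\R|F_r(t)|\,dt\le\mu+\frac1{4Q}.
\]
The function $\varphi$ is continuous on $\R$ because $f(r)=0$. Hence $\varphi(x)=\int_\R F_r(t)e(xt)\,dt$ for every $x$. It follows that the $1$-periodic function
\[
P(y)=T\sum_{j\in\Z}F_r\big(T(j-y)\big)
\]
has $k$th Fourier coefficient $\varphi(k/T)$ for every $k\in\Z$. So $P(y)=\sum_{k=1}^T\varphi(k/T)e(ky)$ almost everywhere. As $\int_0^1|P|\le\int_\R|F_r|$, $\mu\le\sqrt Q$ and $Q\ge1$, we arrive at
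\begin{equation}\label{left}
\Big\|\sum_{k=1}^T\varphi(k/T)z^k\Big\|_1^2\le\Big(\mu+\frac1{4Q}\Big)^2\le\mu^2+1 .
\end{equation}

\emph{The right-hand side.} Let $\psi(x)=|\varphi(x)|^2/x$ for $0<x\le1$, and $\Lambda=2\pi/(1-r)$. On $(0,1)$ Cauchy's estimate gives $|\varphi'|\le\Lambda$. Thus $|\varphi(x)|\le\Lambda x$ and $|\psi'|\le3\Lambda^2$, so that
\begin{equation}\label{right}
\sum_{k=1}^T\frac{|\varphi(k/T)|^2}{k}=\frac1T\sum_{k=1}^T\psi(k/T)\ge\int_0^1\psi(x)\,dx-\frac{3\Lambda^2}T .
\end{equation}
Now use the inequality between the arithmetic and geometric means, together with $\int_0^1\log x\,dx=-1$ and \eqref{Jensen}. Since $\deg f\le N+L^2+2$,
\begin{equation}\label{AMGM}
\int_0^1\psi(x)\,dx\ge\exp\Big(1+2\int_0^1\log|\varphi(x)|\,dx\Big)\ge e\,r^{2\deg f}\ge e^{-(L^2+2)/N}.
\end{equation}

We insert \eqref{left}, \eqref{right} and \eqref{AMGM} in \eqref{start} and let $T\to\infty$. Since $d+1\ge N$, the outcome is
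\[
\mu^2+1\ge Ne^{-(L^2+2)/N}\ge N-L^2-2 .
\]
Finally, $e^{1/N}\ge1+1/N$ implies $Q=(1-e^{-1/N})^{-1}\le N+1$. Hence $\mu^2\ge Q-L^2-4$.
\end{proof}

\section{Case 2: All bounded holomorphic functions}\label{sec:H}

We come to the main result of the article.

\begin{Theo}\label{Theo:main}
For every $0<r<1$, with $Q$ and $L$ as in \eqref{QL},
\[
\frac{\dist(Q,\Z)^2}{64\pi^2}\,(1-r^2)^{3/2}\le\frac1{\sqrt{1-r^2}}-m(r)\le7\,(L^2+4)\sqrt{1-r^2}.
\]
In particular,
\[
\lim_{r\to1}\Big(\frac1{\sqrt{1-r^2}}-m(r)\Big)=0 .
\]
\end{Theo}

The left-hand side vanishes at $r=1/\sqrt2$, where $Q=2$, as it must by \eqref{Bomb}. When $Q$ is not an integer it gives a quantitative form of the strict inequality in \eqref{BBbound}. Both halves of the proof use the identity
\begin{equation}\label{flat}
\big\||h|-1\big\|_2^2=2\,(1-\|h\|_1),\qquad h\in\mathcal U_r .
\end{equation}

\subsection*{Upper bound}

The passage from $L^\infty$ to $H^\infty$ costs only a constant factor in the defect.

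\begin{Lemm}\label{Lemm:outer}
Let $h\in\mathcal U_r$ and $\delta=1-\|h\|_1$. Then there is $f\in H^\infty$ with $\|f\|_\infty\le1$ and $\big|\int_\T f\overline h\big|\ge1-7\delta$.
\end{Lemm}

\begin{proof}
Let $w=\max(|h|,\frac12)$ on $\T$, and let $g$ be the outer function with $|g|=w$ and $g(0)=\exp\int_\T\log w$. Both $g$ and $1/g$ are bounded, and $f=h/g$ belongs to the unit ball of $H^\infty$.

For all $x\ge0$ we have
\[
\log\max(x,\tfrac12)\ge(x-1)-(x-1)^2 .
\]
This is standard for $x\ge\frac12$, and it extends to $[0,\frac12]$ because the right-hand side is increasing there. With \eqref{flat} it gives $g(0)\ge e^{-3\delta}\ge1-3\delta$.

By \eqref{flat} and Chebyshev's inequality, the set $G=\{|h|<\frac12\}\subset\T$ has measure at most $8\delta$. Moreover
\[
\int_\T f\overline h=\int_\T\overline g\,\frac{|h|^2}{w^2}=g(0)-\int_G\overline g\,(1-4|h|^2).
\]
Since $|g|=\frac12$ on $G$, the last integral has modulus at most $4\delta$.
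\end{proof}

\subsection*{Lower bound}

Here the obstruction is that a winding number is an integer.

\begin{Lemm}\label{Lemm:winding}
Every $h\in\mathcal U_r$ satisfies
\[
\dist(Q,\Z)\le4\sqrt2\,\pi\,Q\,\big\||h|-1\big\|_2 .
\]
\end{Lemm}

\begin{proof}
Write $\sigma=\||h|-1\|_2$. From $|\widehat h(n)|^2=r^{2n}/Q$ we get
\[
\int_\T zh'\overline h=Q-1,\qquad \|h'\|_2^2=r^2(1+r^2)Q^2\le2Q^2 .
\]
Suppose first that $|h|\ge\frac12$ on $\T$. Then $\int_\T zh'/h$ is an integer, and so
\[
\dist(Q,\Z)\le\int_\T|h'|\,\Big|\frac1h-\overline h\Big|\le3\int_\T|h'|\,\big||h|-1\big|\le3\sqrt2\,Q\sigma .
\]
Otherwise the Lipschitz function $(|h|-1)^2$ takes a value larger than $\frac14$ on $\T$. It also takes the value $0$, because $\|h\|_2=1$. Its total variation over $\T$ is therefore at least $\frac12$, which gives
\[
\dist(Q,\Z)\le\frac12\le4\pi\int_\T|h'|\,\big||h|-1\big|\le4\sqrt2\,\pi\,Q\sigma .\qedhere
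\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:main}]
Write again $\mu=m(L^\infty,r)$. If $h\in\mathcal U_r$ and $f$ is as in Lemma \ref{Lemm:outer}, then
\[
1-7(1-\|h\|_1)\le\sum_{n\ge0}|\widehat f(n)|\,|\widehat h(n)|\le\frac{m(r)}{\sqrt Q}.
\]
Taking the supremum over $h$ and using \eqref{dual} and Theorem \ref{Theo:L}, we find
\[
\Delta(r)\le7\,(\sqrt Q-\mu)\le7\,\frac{Q-\mu^2}{\sqrt Q}\le\frac{7\,(L^2+4)}{\sqrt Q}.
\]
In the other direction, \eqref{CS}, \eqref{dual}, \eqref{flat} and Lemma \ref{Lemm:winding} give
\[
\Delta(r)\ge\sqrt Q-\mu=\frac{\sqrt Q}2\inf_{h\in\mathcal U_r}\big\||h|-1\big\|_2^2\ge\frac{\dist(Q,\Z)^2}{64\pi^2\,Q^{3/2}}.\qedhere
\]
\end{proof}

The upper bound carries over to the powered majorants studied in \cite{DR,KP},
\[
m_p(r)=\sup\Big\{\sum_{n\ge0}|\widehat f(n)|^p\,r^n\colon f\in H^\infty,\ \|f\|_\infty\le1\Big\}.
\]

\begin{Coro}
Let $0<p<2$, $0<r<1$ and $\rho=r^{1/(2-p)}$. Then
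\[
1-14\,(L(\rho)^2+4)(1-\rho^2)\le(1-\rho^2)^{1-\frac p2}\,m_p(r)\le1 .
\]
\end{Coro}

\begin{proof}
Put $c_n=\sqrt{1-\rho^2}\,\rho^n$. For $f$ in the unit ball of $H^\infty$ and $0\le q\le2$ let $\Psi(q)=\sum_n|\widehat f(n)|^qc_n^{2-q}$, with $\Psi(0)=1$. The middle term of the statement is the supremum of $\Psi(p)$ over $f$. H\"older's inequality shows that $\Psi\le1$. Applied once more, it gives $\Psi(1)\le\Psi(p)^{1/p}$ if $p\ge1$, and $\Psi(1)\le\Psi(p)^{1/(2-p)}$ if $p\le1$. In both cases $\Psi(p)\ge\Psi(1)^2$. The supremum of $\Psi(1)^2$ over $f$ is
\[
\big(1-\sqrt{1-\rho^2}\,\Delta(\rho)\big)^2\ge1-2\sqrt{1-\rho^2}\,\Delta(\rho),
\]
and Theorem \ref{Theo:main} applies.
\end{proof}

The two bounds in Theorem \ref{Theo:main} have different exponents. The upper one would be sharp up to the logarithms if the following question had a positive answer.

\begin{Ques}
Is there $c>0$ such that $m(r)^2\le\frac1{1-r^2}-c$ for all $r$ close to $1$?
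\end{Ques}

\section{Case 3: Functions with a multiple zero}\label{sec:k}

For $k\ge1$ we have $m(z^kH^\infty,r)=r^km(r)$, so the Bohr radius of the class $z^kH^\infty$ is
\[
R_k=\sup\{0<r<1\colon r^km(r)\le1\}.
\]
Let $\rho_k$ be the root of $r^{2k}+r^2=1$ in $(0,1)$. By \eqref{Bomb} we have $R_1=\rho_1=1/\sqrt2$. For $k\ge2$ the value of $R_k$ is unknown (see \cite{Khasyanov}), and \eqref{BBbound} locates it up to an error $O(k^{-3/2}(\log k)^{2+\varepsilon})$.

\begin{Theo}
There is an absolute constant $C>0$ such that for all $k\ge2$
\[
0\le R_k-\rho_k\le C\,\frac{\log^3k}{k^2}.
\]
\end{Theo}

\begin{proof}
The first inequality follows from \eqref{CS}. For the second we may assume that $k$ is large. At $r=1-\frac{\log k}k$ we have $r^{2k}\le k^{-2}<1-r^2$, so $1-\rho_k\le\frac{\log k}k$. The function $x\log^2(2/x)$ is increasing near $0$. Hence Theorem \ref{Theo:main} gives
\[
\rho_k^k\,m(\rho_k)=\sqrt{1-\rho_k^2}\;m(\rho_k)=1-\delta_k,\qquad 0\le\delta_k=O\Big(\frac{\log^3k}k\Big).
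\]
Let $r\ge\rho_k$ satisfy $r^km(r)\le1$. Since $m$ is nondecreasing, Bernoulli's inequality yields
\[
1+k(r-\rho_k)\le\Big(\frac r{\rho_k}\Big)^k\le\frac1{1-\delta_k}\le1+2\delta_k .
\]
Thus $R_k-\rho_k\le2\delta_k/k$.
\end{proof}

\end{document}
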